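\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\WBP}{\mathcal{WBP}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of two weight boundedness]{A short proof of the two weight theorem for $\alpha$-fractional singular integrals with an energy side condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

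\begin{abstract}
Let $T^{\alpha}$ be an $\alpha$-fractional singular integral on $\R^n$, $0\le\alpha<n$, and let $\sigma,\omega$ be locally finite measures, which may share atoms. Sawyer, Shen and Uriarte-Tuero proved that, under Muckenhoupt and energy side conditions, quasicube testing and weak boundedness imply that $T^\alpha$ maps $L^2(\sigma)$ to $L^2(\omega)$. They also proved that the Muckenhoupt conditions are necessary for strongly elliptic operators. We give a short, self-contained proof of both statements. One good-$\lambda$ inequality replaces the functional energy inequality, the two weight Poisson theorem and the recursion for the stopping form.

The proof also needs less. The kernel need only be Lipschitz away from the diagonal, only the first of the two terms in the strong energy constant is used, the punctured Muckenhoupt conditions turn out to be redundant, and ellipticity suffices in the converse for every $\alpha$.
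\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Sawyer, Shen and Uriarte-Tuero \cite{SaShUr}. This is a two weight $T1$ theorem for fractional singular integrals under an energy side condition, in which testing takes place over biLipschitz images of cubes and the measures may have common point masses.

The method of \cite{SaShUr} comes from the Hilbert transform. Nazarov, Treil and Volberg \cite{NTV}, \cite{Vol} introduced random grids and coronas into the problem, and Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr} found the energy condition. The characterization was obtained by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, and Hyt\"onen \cite{Hyt} extended it to measures with common atoms. For higher dimensions see also Lacey and Wick \cite{LaWi}, the paper \cite{SaShUr1} on cubes and measures without common atoms, and its sequel \cite{SaShUr2}, which contains a condensed proof of the theorem of \cite{SaShUr}. All the proofs known to us have two hard parts. The interaction between different coronas is bounded by \emph{functional energy}, which is obtained by verifying the hypotheses of a separate two weight theorem for a Poisson operator, such as that of \cite{Saw}. The \emph{stopping form} within a corona is bounded by Lacey's bottom-up stopping time and recursion on size.

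We use neither argument. The two forms are kept together, and their sum is dominated by a Poisson integral that increases along each branch of a tree of cubes. We cut the tree according to the size of this integral. Its individual jumps are controlled directly by the energy condition. Growth that is not due to a single jump is controlled by two weak type estimates, each proved by selecting maximal cubes. These estimates involve only the part of the function that lives at the given level, so they can be integrated over all levels. The whole of this argument is Lemma \ref{goodlambda}.

There are two further simplifications. Bessel's inequality replaces the Taylor expansion in the Monotonicity Lemma of \cite{LaWi}, \cite{SaShUr}. Hence there is only one Poisson kernel to track, and the kernel of $T^\alpha$ need only be Lipschitz. Since such kernels are preserved by biLipschitz maps, quasicubes can be removed at the outset. Secondly, common point masses are handled by a single Muckenhoupt constant, defined by deleting the diagonal from $\omega\times\sigma$.

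Several ingredients are borrowed. The reduction to good cubes, the corona and the paraproduct are those of \cite{NTV}, \cite{LaSaUr}, \cite{LaSaShUr}. The passage from weak to strong type by cutting at levels is modelled on Maz'ya's truncation method \cite{Maz} and on good-$\lambda$ inequalities for martingales \cite{Bur}. The biLipschitz invariance of energy appears in Li, Shen, Sawyer and Wick \cite{LiShSaWi}. In Section \ref{nec} we adapt from \cite{SaShUr} the decomposition of the complement of the diagonal and the idea of dividing the common atoms between the two measures; see Liaw and Treil \cite{LiTr} for another approach to necessity. None of these results is quoted in the proof. Beyond elementary measure theory we use only martingale convergence and the $L^2$ bound for the dyadic maximal function.

\section{Statements of results}

\begin{notation}
Throughout, $0\le\alpha<n$ and $d=n-\alpha$, and $\sigma,\omega$ are locally finite positive Borel measures on $\R^n$. We write $|E|_\sigma=\sigma(E)$, $\|\cdot\|_\sigma$ for the norm of $L^2(\sigma)$, and $\mathbb{E}^\sigma_E$ for the $\sigma$-average over $E$. Terms containing an average over a null set are omitted. Kernels and functions are real. A cube $Q$ is a product of intervals $[a_i,a_i+\ell(Q))$, with center $c_Q$ and concentric dilates $tQ$. We fix a biLipschitz homeomorphism $\Omega$ of $\R^n$. A \emph{quasicube} is the image of a cube under $\Omega$. Its side length, center, dilates and dyadic structure are transported from the cube.
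\end{notation}

\subsection{Fractional singular integrals and the norm inequality}

We consider kernels $K$ such that, for $x,x'\neq y$,
\begin{equation}\label{kernel}
\begin{split}
|K(x,y)|&\le C|x-y|^{-d},\\
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|&\le \frac{C|x-x'|}{\min\{|x-y|,|x'-y|\}^{d+1}}.
\end{split}
\end{equation}
The standard $\alpha$-fractional kernels of \cite{SaShUr} satisfy the first line and $|\nabla K(x,y)|\le C|x-y|^{-d-1}$. They therefore satisfy the second line: use the mean value theorem if $|x-x'|$ is less than half the minimum, and the first line otherwise.

A \emph{family of truncations} consists of functions $\eta=\eta_{\delta,R}$ on $(0,\infty)$, indexed by $0<\delta<R<\infty$, such that for a fixed $C\geq1$
\begin{gather*}
|\eta(t)|\le C\min\{1,(t/\delta)^d\},\qquad |\eta(t)-\eta(t')|\le C|t-t'|/\min\{t,t'\},\\
\eta(t)=1\ \text{ if } C\delta\le t\le R/C,\qquad \eta(t)=0\ \text{ if } t>CR.
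\end{gather*}
The usual smooth truncations and the tangent line truncations of \cite{SaShUr} are examples. Put $K_{\delta,R}(x,y)=\eta_{\delta,R}(|x-y|)K(x,y)$ for $x\ne y$, put $K_{\delta,R}(x,x)=0$, and let
\[
T^\alpha_\sigma f(x)=\int K_{\delta,R}(x,y)f(y)\,d\sigma(y).
\]
Inequalities for $T^\alpha_\sigma$ are required to hold uniformly in $\delta$ and $R$. The best constant in $\|T^\alpha_\sigma f\|_\omega\le\mathfrak{N}\|f\|_\sigma$ is denoted by $\mathfrak{N}_{T^\alpha}$.

\subsection{Quasicube testing and weak boundedness}

Let $\mathfrak{T}$ and $\WBP$ be the best constants in
\[
\|\one_QT^\alpha_\sigma\one_Q\|_\omega\le\mathfrak{T}\sqrt{|Q|_\sigma},
\qquad
\Big|\int_QT^\alpha_\sigma\one_{Q'}\,d\omega\Big|\le\WBP\sqrt{|Q|_\omega|Q'|_\sigma},
\]
where $Q,Q'$ are quasicubes with $\ell(Q)=\ell(Q')$ and $Q\subset3Q'\setminus Q'$. A star on a constant denotes its dual, obtained by interchanging $\sigma$ with $\omega$ and $K(x,y)$ with $K(y,x)$.

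\subsection{Muckenhoupt conditions}

Let $\mathfrak{P}$ be the countable set of common atoms of $\sigma$ and $\omega$. Put $\omega(Q,\mathfrak{P})=|Q|_\omega-\sup_{p\in Q\cap\mathfrak{P}}\omega(\{p\})$, an empty supremum being zero. The one-tailed constant with holes and the punctured constant are
\[
\mathcal{A}_2^\alpha=\sup_Q|Q|_\omega\int_{\R^n\setminus Q}\frac{d\sigma(y)}{(\ell(Q)+|y-c_Q|)^{2d}},
\qquad
A_2^{\alpha,\mathrm{punct}}=\sup_Q\frac{\omega(Q,\mathfrak{P})\,|Q|_\sigma}{\ell(Q)^{2d}},
\]
with suprema over quasicubes. Here and below we write $\ell(Q)$ where \cite{SaShUr} has the comparable quantity $|Q|^{1/n}$. The proof of sufficiency uses only the self-dual \emph{off-diagonal} constant
\[
\sA=\sup_Q\ \ell(Q)^{-2d}\,(\omega\times\sigma)\{(x,y)\in Q\times Q:\ x\ne y\}.
\]

\subsection{The quasienergy conditions}

Let $r\in\mathbb{N}$ and $0<\varepsilon<1$. For cubes $J,I$ in a dyadic grid, $J$ is \emph{deeply embedded} in $I$, written $J\Subset_{r,\varepsilon}I$, if
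\begin{equation}\label{deep}
J\subset I,\qquad\ell(J)\le2^{-r}\ell(I),\qquad\dist(J,\partial I)\ge\tfrac12\ell(J)^\varepsilon\ell(I)^{1-\varepsilon}.
\end{equation}
For quasicubes the relation is defined through their preimages. Let $\mathcal{M}_{r,\varepsilon}(I)$ consist of the maximal $J\Subset_{r,\varepsilon}I$. The Poisson integral and the energy of $J$ are
\begin{gather}
\mathrm{P}^\alpha(J,\nu)=\int\frac{\ell(J)\,d\nu(y)}{(\ell(J)+|y-c_J|)^{d+1}},\notag\\
v(J)=\int_J|x-\mathbb{E}^\omega_Jx|^2\,d\omega(x)=\frac1{2|J|_\omega}\int_J\int_J|x-x'|^2\,d\omega(x)\,d\omega(x').\label{variance}
\end{gather}
Thus $v(J)$ is the quantity $\|\mathsf{P}^\omega_J\mathbf{x}\|^2_{L^2(\omega)}$ of \cite{SaShUr}. Fix any $r_0\in\mathbb{N}$ and $0<\varepsilon<1$, and define
\begin{equation}\label{energy}
(\cE_\alpha^{\mathrm{hole}})^2=\sup\frac1{|I|_\sigma}\sum_i\sum_{J\in\mathcal{M}_{r_0,\varepsilon}(I_i)}\left(\frac{\mathrm{P}^\alpha(J,\one_{I\setminus I_i}\sigma)}{\ell(J)}\right)^2v(J).
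\end{equation}
The supremum is over all dyadic quasigrids, all $I$ in the quasigrid, and all pairwise disjoint $I_i\subset I$ in the quasigrid. The square of the strong energy constant $\cE_\alpha^{\mathrm{strong}}$ of \cite{SaShUr} is a sum of two terms. The first is \eqref{energy} with $\one_I\sigma$ in place of $\one_{I\setminus I_i}\sigma$. The second is a supremum over `alternate' quasicubes, which we shall not need. Hence $\cE_\alpha^{\mathrm{hole}}\lesssim\cE_\alpha^{\mathrm{strong}}$.

\subsection{Statement of the theorem}

Implied constants may depend on $n,\alpha,r_0,\varepsilon$, on the biLipschitz constants of $\Omega$, and on the constants in the hypotheses on kernels and truncations. They never depend on the measures, on $\delta,R$, or on a grid.

\begin{theorem}\label{main}
Let $0\le\alpha<n$, and let $\sigma,\omega$ be locally finite positive Borel measures on $\R^n$, with common point masses allowed.
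\begin{enumerate}
\item If the kernel of $T^\alpha$ satisfies \eqref{kernel}, then
\begin{equation}\label{sharp}
\mathfrak{N}_{T^\alpha}\lesssim\mathcal{C}\equiv\sqrt{\sA}+\mathfrak{T}+\mathfrak{T}^*+\cE_\alpha^{\mathrm{hole}}+\cE_\alpha^{\mathrm{hole},*}+\WBP,
\end{equation}
where different families of truncations may be used on the two sides. Moreover $\sA\lesssim\mathcal{A}_2^\alpha$. In particular,
\[
\mathfrak{N}_{T^\alpha}\lesssim\sqrt{\mathcal{A}_2^\alpha+\mathcal{A}_2^{\alpha,*}+A_2^{\alpha,\mathrm{punct}}+A_2^{\alpha,*,\mathrm{punct}}}+\mathfrak{T}+\mathfrak{T}^*+\cE_\alpha^{\mathrm{strong}}+\cE_\alpha^{\mathrm{strong},*}+\WBP .
\]
\item Let $\mathbf{T}^\alpha=(T_j^\alpha)_j$ be a finite vector of operators whose kernels $\mathbf{K}=(K_j)_j$ satisfy \eqref{kernel}, and suppose that for some $c>0$
\begin{equation}\label{elliptic}
|\mathbf{K}(x,y)|\ge c|x-y|^{-d},\qquad x\ne y.
\end{equation}
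Then
\[
\mathcal{A}_2^\alpha+\mathcal{A}_2^{\alpha,*}+A_2^{\alpha,\mathrm{punct}}+A_2^{\alpha,*,\mathrm{punct}}\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^2\equiv\sum_j\mathfrak{N}_{T_j^\alpha}^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{SaShUr}. There the kernel has smoothness of order greater than one, and $r_0$ and $\varepsilon$ are required to be large and small respectively. The ellipticity condition there implies \eqref{elliptic}, and for $\alpha\ge n/2$ the more restrictive condition of strong ellipticity is imposed; see \cite[Section 4]{SaShUr}. As in that theorem, weak boundedness is among our hypotheses. For its removal see \cite{LaWi} and \cite{SaShUr3}.
\end{remark}

\section{Proof of Theorem \ref{main}}

In this section we reduce \eqref{sharp} to Proposition \ref{goodbound} below, which is proved in Sections \ref{ener}--\ref{stop}. The other assertions of the theorem are proved in Section \ref{nec}.

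\subsection{Removal of quasicubes and truncations}

Put $k_\rho(x,y)=\rho^{-d}\one_{\{0<|x-y|\le\rho\}}$. We use only the following properties of the truncated kernels, all immediate from the definition.
\begin{enumerate}
\item[(a)] They satisfy \eqref{kernel} uniformly, and $K_{\delta,R}=K$ when $C\delta\le|x-y|\le R/C$.
\item[(b)] $|K_{\delta,R}|\le C_{\delta,R}\,k_{CR}$ for some finite $C_{\delta,R}$.
\item[(c)] The kernels $K_{\delta,R}$ given by two families differ by at most $C(k_{C\delta}+k_{CR})$.
\end{enumerate}
Replace the measures by $E\mapsto\sigma(\Omega E)$ and $E\mapsto\omega(\Omega E)$, and the kernels by $K(\Omega x,\Omega y)$ and $K_{\delta,R}(\Omega x,\Omega y)$. Since $|\Omega x-\Omega y|\approx|x-y|$, properties \eqref{kernel}, \eqref{elliptic} and (a)--(c) persist. The operator norm is unchanged. Every other constant in the theorem is comparable to its counterpart over cubes for the new data; for the energy, use the double integral in \eqref{variance}. \emph{From now on we may therefore work with ordinary cubes.}

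Tile $\R^n$ by cubes $Q$ of side $\rho$. Cauchy--Schwarz on the off-diagonal part of each $Q\times3Q$ gives
\[
\iint k_\rho(x,y)|f(y)g(x)|\,d\sigma(y)\,d\omega(x)\lesssim\sqrt{\sA}\sum_Q\|\one_{3Q}f\|_\sigma\|\one_Qg\|_\omega\lesssim\sqrt{\sA}\,\|f\|_\sigma\|g\|_\omega .
\]
In proving \eqref{sharp} we assume that $\mathcal{C}<\infty$. By (c) we may use the same family of truncations on both sides. Fix $\delta$ and $R$. Except in Section \ref{nec}, we write $T$ for this truncated operator, $K$ for its kernel and $\mathfrak{N}$ for its norm. By (b), $\mathfrak{N}<\infty$.

\subsection{Good cubes and energy}

Fix $r\ge r_0$ so large that $3n\sum_{s\ge r}2^{-s\varepsilon}\le\frac1{64}$, and write $\Subset$ for $\Subset_{r,\varepsilon}$. In a dyadic grid $\cD$ let $\pi^sJ$ be the $s$-th ancestor of $J$. We call $J$ \emph{good} if $J\Subset\pi^sJ$ for every $s\ge r$, and \emph{bad} otherwise. From \eqref{deep}, for any value of $r$,
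\begin{equation}\label{hered}
J\Subset I\quad\Longrightarrow\quad 2J\subset I,\ \text{ and }\ J'\Subset I\text{ for all dyadic }J'\subset J.
\end{equation}

The Haar projections are $\triangle^\sigma_Qf=\sum_{Q':\,\pi Q'=Q}(\mathbb{E}^\sigma_{Q'}f-\mathbb{E}^\sigma_Qf)\one_{Q'}$. They are mutually orthogonal, and $\one_W(f-\mathbb{E}^\sigma_Wf)=\sum_{Q\subset W}\triangle^\sigma_Qf$ for $W\in\cD$ by martingale convergence. Define a measure $\mu$ on the countable set $\cD$ by the masses $\mu_J=\|\triangle^\omega_Jx\|^2_\omega$, where $x$ is the identity map of $\R^n$. Then
\begin{equation}\label{parseval}
v(W)=\sum_{J\subset W}\mu_J .
\end{equation}
It is convenient to normalize the Poisson kernel as
\[
p_J(y)=\inf_{x\in J}|x-y|^{-d-1}\approx(\ell(J)+|y-c_J|)^{-d-1}.
\]
If $y\notin2W$, then $\dist(y,W)\ge\ell(W)/2$. So with $C_0=(1+2\sqrt n)^{d+1}$ we have, for $J\subset W$,
\begin{equation}\label{mono}
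p_W\le p_J\ \text{ on }\R^n,\qquad p_J\le\dist(\cdot,W)^{-d-1}\le C_0\,p_W\ \text{ on }\R^n\setminus2W .
\end{equation}
For $I\subset F$ in $\cD$ put
\[
e(I,F)=\sum_{J\Subset I}\mu_J\Big(\int_{F\setminus I}p_J\,d\sigma\Big)^2 .
\]
Each $J\Subset I$ lies in some $W\in\mathcal{M}_{r_0,\varepsilon}(I)$, and $2W\subset I$. Thus \eqref{mono}, \eqref{parseval} and \eqref{energy} give, with $\cE=C\cE_\alpha^{\mathrm{hole}}$,
\begin{equation}\label{E}
\sum_ie(I_i,F)\le\cE^2|F|_\sigma\qquad\text{for pairwise disjoint dyadic }I_i\subset F.
\end{equation}
The energy hypothesis is used only in this form.

\subsection{Random grids}

\begin{definition}
A function $f\in L^2(\sigma)$ is \emph{good} if it is a finite sum of projections $\triangle^\sigma_Qf$ in which all cubes $Q$ are good and all the integers $\log_2\ell(Q)$ are congruent modulo $r+1$. Good functions in $L^2(\omega)$ are defined likewise.
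\end{definition}

\begin{proposition}\label{goodbound}
For every grid $\cD$ and all good $f,g$ we have $|\langle Tf,g\rangle_\omega|\lesssim\mathcal{C}\|f\|_\sigma\|g\|_\omega$.
\end{proposition}

\begin{proof}[Proof of \eqref{sharp} from Proposition \ref{goodbound}]
Let $\beta_i$, $i\in\mathbb{Z}$, be independent and uniformly distributed in $\{0,1\}^n$. Form $\cD$ by translating each standard dyadic cube $Q$ by $\sum_{2^i<\ell(Q)}2^i\beta_i$. The position of the translated cube within its $s$-th ancestor is uniformly distributed, and depends only on the $\beta_i$ with $2^i\ge\ell(Q)$. It violates \eqref{deep} with probability at most $3n2^{-s\varepsilon}$ when $s\geq r$. So the event that the cube is bad has probability at most $\frac1{64}$, and is independent of the location of the cube.

Let $f,g$ have compact support and norm one. Then $\sum_{Q\text{ bad}}(\|\triangle^\sigma_Qf\|_\sigma^2+\|\triangle^\omega_Qg\|_\omega^2)$ has expectation at most $\frac1{32}$. The probability that no cube of side $2^k$ contains both supports is $O(2^{-k})$. Hence there is a grid in which the sum is at most $\frac1{32}$ and some cube $Q_0$ contains both supports.

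Write $f=f_0+f_{\mathrm{good}}+f_{\mathrm{bad}}$, where $f_0=(\mathbb{E}^\sigma_{Q_0}f)\one_{Q_0}$ and the other two terms are the sums of $\triangle^\sigma_Qf$ over the good and the bad $Q\subset Q_0$. Do the same for $g$. Then
\[
\langle Tf,g\rangle_\omega=\langle Tf_0,g\rangle_\omega+\langle T(f-f_0),g_0\rangle_\omega+\langle Tf_{\mathrm{good}},g_{\mathrm{good}}\rangle_\omega+\langle Tf_{\mathrm{bad}},g-g_0\rangle_\omega+\langle Tf_{\mathrm{good}},g_{\mathrm{bad}}\rangle_\omega .
\]
The first two terms are bounded by $\mathfrak{T}$ and $\mathfrak{T}^*$. The third is $O(\mathcal{C})$, because $T$ is bounded and each of $f_{\mathrm{good}},g_{\mathrm{good}}$ is a limit of orthogonal sums of $r+1$ good functions. The last two contribute at most $\mathfrak{N}(\|f_{\mathrm{bad}}\|_\sigma+\|g_{\mathrm{bad}}\|_\omega)\le\mathfrak{N}/4$. Thus $\mathfrak{N}\le C\mathcal{C}+\mathfrak{N}/4$, and \eqref{sharp} follows since $\mathfrak{N}<\infty$.
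\end{proof}

\section{Necessity of the Muckenhoupt conditions}\label{nec}

For $\gamma\ge\sqrt n$ define
\[
A_\gamma=\sup_Q|Q|_\omega\int_{|y-c_Q|>\gamma\ell(Q)}|y-c_Q|^{-2d}\,d\sigma(y).
\]

\begin{lemma}\label{muck}
With constants depending also on $\gamma$, we have $A_2^{\alpha,\mathrm{punct}}\le\sA\lesssim A_\gamma\approx\mathcal{A}_2^\alpha$.
\end{lemma}

\begin{proof}
The off-diagonal part of $Q\times Q$ has measure $\int_Q|Q\setminus\{y\}|_\omega\,d\sigma(y)$. The atoms of $\omega$ outside $\mathfrak{P}$ form a $\sigma$-null set, so the integrand is at least $\omega(Q,\mathfrak{P})$ almost everywhere. This is the first inequality. Clearly $A_\gamma\lesssim\mathcal{A}_2^\alpha$, and
\[
\mathcal{A}_2^\alpha\le A_\gamma+\sup_Q\ell(Q)^{-2d}|Q|_\omega|3\gamma Q\setminus Q|_\sigma\lesssim A_\gamma+\sA .
\]
It remains to prove that $\sA\lesssim A_\gamma$.

Fix a cube $W$, and let $\sigma'\le\one_W\sigma$ and $\omega'\le\one_W\omega$ be measures without common atoms, so that $\omega'\times\sigma'$ does not charge the diagonal. For a standard dyadic cube $Q$ let $Q^\circ=\{y:\gamma\ell(Q)<|y-c_Q|<5\gamma\ell(Q)\}$. Then $|Q|_\omega|Q^\circ|_\sigma\lesssim A_\gamma\ell(Q)^{2d}$, and the sets $Q^\circ$ with $\ell(Q)$ fixed have bounded overlap. Given $x\ne y$ in $W$, choose $Q\ni x$ with $2\gamma\ell(Q)\le|x-y|<4\gamma\ell(Q)$. Then $y\in Q^\circ$ and $\ell(Q)\le\ell(W)$. By Cauchy--Schwarz at each scale, and because $d>0$,
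\begin{align*}
|W|_{\omega'}|W|_{\sigma'}\le\sum_{\ell(Q)\le\ell(W)}|Q|_{\omega'}|Q^\circ|_{\sigma'}
&\lesssim\sqrt{A_\gamma}\sum_{\ell(Q)\le\ell(W)}\ell(Q)^d\sqrt{|Q|_{\omega'}|Q^\circ|_{\sigma'}}\\
&\lesssim\sqrt{A_\gamma}\,\ell(W)^d\sqrt{|W|_{\omega'}|W|_{\sigma'}} .
\end{align*}
Hence $|W|_{\omega'}|W|_{\sigma'}\lesssim A_\gamma\ell(W)^{2d}$.

Now construct $\sigma',\omega'$ from $\one_W\sigma,\one_W\omega$ by deleting each common atom from one of the two measures, according to independent fair coins. Each pair $(x,y)\in W\times W$ with $x\ne y$ survives with probability at least $\frac14$. Taking expectations in the last inequality gives $\sA\lesssim A_\gamma$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
Fix a cube $Q$ and $L<\infty$, and let $S=\{y:\gamma\ell(Q)<|y-c_Q|<L\}$. By \eqref{kernel} and \eqref{elliptic}, if $\gamma$ is a sufficiently large constant, then for $x\in Q$ and $y\in S$
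\[
|\mathbf{K}(x,y)-\mathbf{K}(c_Q,y)|\le C\gamma^{-1}|y-c_Q|^{-d}\le\tfrac12|\mathbf{K}(c_Q,y)| .
\]
Consequently $\mathbf{K}(x,y)\cdot\mathbf{K}(c_Q,y)\ge\frac12|\mathbf{K}(c_Q,y)|^2$. Choose $\delta,R$ so that truncation does not alter the kernels on $Q\times S$. Put $f_j=K_j(c_Q,\cdot)\one_S$ and $B^2=\sum_j\|f_j\|_\sigma^2<\infty$. Then $\sum_j(T^\alpha_j)_\sigma f_j\ge B^2/2$ on $Q$, so that $\frac12B^2\sqrt{|Q|_\omega}\le\mathfrak{N}_{\mathbf{T}^\alpha}B$. Using \eqref{elliptic} and letting $L\to\infty$, we obtain $A_\gamma\lesssim\mathfrak{N}_{\mathbf{T}^\alpha}^2$. Lemma \ref{muck} now bounds $\mathcal{A}_2^\alpha$ and $A_2^{\alpha,\mathrm{punct}}$. The same argument for the adjoints bounds the dual constants.
\end{proof}

\section{The Energy Lemma}\label{ener}

For the rest of the paper the grid $\cD$ is fixed, and sums over cubes run over $\cD$. Let $\kappa_J(y)=\|\triangle^\omega_JK(\cdot,y)\|_\omega$. Minkowski's inequality gives
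\begin{equation}\label{mink}
\|\triangle^\omega_JTh\|_\omega\le\int\kappa_J|h|\,d\sigma .
\end{equation}
By Bessel's inequality, \eqref{kernel} and \eqref{mono}, we have for $y\notin2W$
\begin{equation}\label{bessel}
\sum_{J\subset W}\kappa_J(y)^2\le\frac1{2|W|_\omega}\int_W\int_W|K(x,y)-K(x',y)|^2\,d\omega(x)\,d\omega(x')\lesssim p_W(y)^2v(W).
\end{equation}

\begin{lemma}[Energy Lemma]\label{energylemma}
Let $\Psi_J\ge0$, $J\in\cD$, be bounded Borel functions such that $\Psi_J=0$ on $2J$, $\Psi_J\le\Psi_{J'}$ whenever $J'\subset J$, and $\Psi_J\equiv0$ when $\ell(J)$ is large. If $|h_J|\le\Psi_J$, then
\[
\sum_J\|\triangle^\omega_JTh_J\|_\omega^2\lesssim\sum_J\mu_J\Big(\int\Psi_J\,p_J\,d\sigma\Big)^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{mink} and write the squares as double integrals. It suffices to show, for fixed $y,z$ and $w_J=\Psi_J(y)\Psi_J(z)$, that
\[
\sum_Jw_J\kappa_J(y)\kappa_J(z)\lesssim\sum_Jw_J\mu_Jp_J(y)p_J(z).
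\]
For $t>0$, the collection $\{J:w_J>t\}$ consists of all dyadic subcubes of its maximal elements $W$. These are disjoint and satisfy $y,z\notin2W$. By Cauchy--Schwarz, \eqref{bessel}, \eqref{parseval} and \eqref{mono},
\[
\sum_{J\subset W}\kappa_J(y)\kappa_J(z)\lesssim p_W(y)p_W(z)v(W)\le\sum_{J\subset W}\mu_Jp_J(y)p_J(z).
\]
Sum over $W$ and integrate in $t$.
\end{proof}

\section{Preliminaries of NTV type}

The three lemmas of this section rest on two elementary inequalities. Given $h\in L^2(\sigma)$, put $a_Q=\ell(Q)^{-d-1}\int_Q|h|\,d\sigma$. The first inequality is
\begin{equation}\label{basic}
a_Q^2\sum_{J\subset3Q:\ \ell(J)=2^{-j}\ell(Q)}v(J)\lesssim4^{-j}\sA\,\|\one_Qh\|_\sigma^2,\qquad j\ge0.
\end{equation}
To prove it, note that $v(J)\le\int_J|x-z|^2d\omega(x)$ for every $z$. Taking $z=y$ if $y\in J$, and $z=c_J$ otherwise, we get $v(J)\le n\ell(J)^2|J\setminus\{y\}|_\omega$ for every $y$. Summing over $J$ and integrating over $y\in Q$ gives $|Q|_\sigma\sum_Jv(J)\lesssim4^{-j}\sA\,\ell(Q)^{2d+2}$. Since $a_Q^2\le\ell(Q)^{-2d-2}|Q|_\sigma\|\one_Qh\|_\sigma^2$, \eqref{basic} follows.

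Next let $\mathcal{N}_j(J)$ consist of the $3^n$ dyadic cubes $Q$ with $\ell(Q)=2^j\ell(J)$ and $J\subset3Q$. They tile $3\pi^jJ$. If $j\ge0$ is the least integer with $y\in3\pi^jJ$, then $p_J(y)\le(2^{j-1}\ell(J))^{-d-1}$ and $\dist(y,J)\le2^{j+1}\sqrt n\,\ell(J)$. This gives the second inequality: for $t\ge0$,
\begin{equation}\label{annuli}
\int_{\dist(y,J)\ge t\ell(J)}|h|\,p_J\,d\sigma\lesssim\sum_{j\ge0:\ 2^{j+1}\sqrt n\ge t}\ \sum_{Q\in\mathcal{N}_j(J)}a_Q .
\end{equation}

\begin{lemma}[Weak type Poisson inequality]\label{weak}
If $h\ge0$ is bounded with compact support and $\lambda>0$, then
\[
\mu\Big\{J\in\cD:\int h\,p_J\,d\sigma>\lambda\Big\}\lesssim\sA\,\lambda^{-2}\|h\|_\sigma^2 .
\]
\end{lemma}

\begin{proof}
Let $c>0$ be a small constant, and let $\mathcal{Q}_j$ consist of the maximal cubes with $a_Q>c2^{-j/2}\lambda$. Every cube with this property lies in a maximal one, since $h\in L^1(\sigma)$. Suppose that $\int hp_J\,d\sigma>\lambda$. By \eqref{annuli} with $t=0$, for some $j$ a cube of $\mathcal{N}_j(J)$ lies in a cube $Q\in\mathcal{Q}_j$. Then $J\subset3Q$ and $\ell(J)\le2^{-j}\ell(Q)$. By \eqref{parseval} and \eqref{basic}, the total mass of such $J$ is at most a constant times
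\[
\sum_{j\ge0}\sum_{Q\in\mathcal{Q}_j}\frac{4^{-j}\sA\,\|\one_Qh\|_\sigma^2}{2^{-j}\lambda^2}\le2\sA\,\lambda^{-2}\|h\|_\sigma^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{far}
Let $l\in\mathbb{Z}$ and $t>0$. For each $J$ of side $2^l$ let $S_J$ be a Borel set, possibly empty, that is disjoint from $2J$ and has distance at least $t\ell(J)$ from $J$. Then
\[
\sum_{\ell(J)=2^l}\|\triangle^\omega_JT(\one_{S_J}h)\|_\omega^2\lesssim t^{-2}\sA\,\|h\|_\sigma^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{mink} and \eqref{bessel}, $\|\triangle^\omega_JT(\one_{S_J}h)\|_\omega\lesssim\sqrt{v(J)}\int_{S_J}|h|p_J\,d\sigma$. Apply \eqref{annuli}. For each $j$, \eqref{basic} gives
\[
\Big(\sum_{\ell(J)=2^l}v(J)\Big(\sum_{Q\in\mathcal{N}_j(J)}a_Q\Big)^2\Big)^{1/2}\lesssim2^{-j}\sqrt{\sA}\,\|h\|_\sigma .
\]
Now sum over those $j$ with $2^{j+1}\sqrt n\ge t$.
\end{proof}

Write $D_k^\sigma=\sum_{\ell(Q)=2^k}\triangle^\sigma_Q$, and similarly for $\omega$.

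\begin{lemma}\label{near}
For all $k,l\in\mathbb{Z}$ we have $|\langle TD^\sigma_kf,D^\omega_lg\rangle_\omega|\lesssim\mathcal{C}\|D^\sigma_kf\|_\sigma\|D^\omega_lg\|_\omega$.
\end{lemma}

\begin{proof}
By duality assume that $k\ge l$. Then $h=D_k^\sigma f$ has a constant value $h_Q$ on each cube $Q$ of side $2^{l-1}$. Let $\ell(J)=2^l$, let $J'$ be a child of $J$, and let $Q\subset3J$ have side $2^{l-1}$. Then
\[
|\langle T\one_Q,\one_{J'}\rangle_\omega|\lesssim\mathcal{C}\sqrt{|Q|_\sigma|J'|_\omega}.
\]
This follows from testing if $Q=J'$, and from weak boundedness if $Q\subset3J'\setminus J'$. In the remaining case it follows from $|K|\lesssim2^{-ld}$ on $J'\times Q$ and $|Q|_\sigma|J'|_\omega\lesssim\sA\,2^{2ld}$. There are boundedly many pairs $J',Q$, so
\[
\|\triangle^\omega_JT(\one_{3J}h)\|_\omega\le\sum_{J',Q}|h_Q|\frac{|\langle T\one_Q,\one_{J'}\rangle_\omega|}{\sqrt{|J'|_\omega}}\lesssim\mathcal{C}\|\one_{3J}h\|_\sigma .
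\]
Square and sum over $J$. Together with Lemma \ref{far} for $S_J=\R^n\setminus3J$, this gives $\|D_l^\omega Th\|_\omega\lesssim\mathcal{C}\|h\|_\sigma$.
\end{proof}

\section{Corona decomposition and splittings}

We now begin the proof of Proposition \ref{goodbound}, so let $f$ and $g$ be good. The diagram shows how the form is split, with the constant that controls each piece in a box.
\[
\fbox{$\begin{array}{ccccc}
\langle Tf,g\rangle_\omega&&&&\\
\downarrow&&&&\\
\sB_{\mathrm{below}}&+&\sB_{\mathrm{above}}&+&\sB_{\mathrm{near}}\\
\downarrow&&\fbox{dual}&&\fbox{$\mathcal{C}$}\\
\sB_{\mathrm{in}}&+&\sB_{\mathrm{out}}&&\\
\downarrow&&\fbox{$\sqrt{\sA}$}&&\\
\sB_{\mathrm{stop}}&+&\sB_{\mathrm{para}}&&\\
\fbox{$\cE+\sqrt{\sA}$}&&\fbox{$\mathfrak{T}$}&&
\end{array}$}
\]

\subsection{The size splitting}

Divide the finite sum $\sum_{k,l}\langle TD^\sigma_kf,D^\omega_lg\rangle_\omega$ into $\sB_{\mathrm{below}}$, $\sB_{\mathrm{above}}$ and $\sB_{\mathrm{near}}$, according as $k-l>r$, $l-k>r$ or $|k-l|\le r$. Lemma \ref{near} and Cauchy--Schwarz bound $\sB_{\mathrm{near}}$. Since $\mathcal{C}$ is self-dual, it suffices to treat $\sB_{\mathrm{below}}$.

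Write $k=l+s+1$ with $s\ge r$. For each good $J$ of side $2^l$, split $D_k^\sigma f$ into its parts inside and outside $\pi^sJ$. The outside parts give
\[
\sB_{\mathrm{out}}=\sum_{s\ge r}\sum_l\sum_{J\text{ good},\ \ell(J)=2^l}\big\langle T(\one_{\R^n\setminus\pi^sJ}D^\sigma_{l+s+1}f),\triangle^\omega_Jg\big\rangle_\omega .
\]
By goodness, Lemma \ref{far} applies with $t=2^{s(1-\varepsilon)-1}$. Therefore
\[
|\sB_{\mathrm{out}}|\lesssim\sqrt{\sA}\sum_{s\ge r}2^{-s(1-\varepsilon)}\sum_l\|D^\sigma_{l+s+1}f\|_\sigma\|D^\omega_lg\|_\omega\lesssim\sqrt{\sA}\,\|f\|_\sigma\|g\|_\omega .
\]
The inside parts give
\[
\sB_{\mathrm{in}}=\sum_J\sum_{I:\ J\Subset I}\big\langle T(\one_I\triangle^\sigma_{\pi I}f),\triangle^\omega_Jg\big\rangle_\omega .
\]

\subsection{The tree of \texorpdfstringfallback}

Let $\cT$ be the finite collection of cubes $I$ with $|I|_\sigma>0$ and $\triangle^\sigma_{\pi I}f\ne0$. If $I'\subsetneq I$ both belong to $\cT$, then $\ell(I')\le2^{-r-1}\ell(I)$ and $\pi I'$ is good, so $\pi I'\Subset I$. By \eqref{hered},
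\begin{equation}\label{nested}
I',I\in\cT,\quad J\subset I'\subsetneq I\quad\Longrightarrow\quad J\Subset I\ \text{ and }\ 2I'\subset I .
\end{equation}
For $I\in\cT$ let $I^-$ be the smallest cube of $\cT$ that strictly contains $I$, and let $f_I=\mathbb{E}^\sigma_If$. If $I$ is maximal in $\cT$, put $f_{I^-}=0$. The number $f_I$ is the sum of the values on $I$ of the functions $\triangle^\sigma_{\pi I'}f$ with $I\subset I'\in\cT$. Hence
\begin{equation}\label{diff}
\one_I\triangle^\sigma_{\pi I}f=(f_I-f_{I^-})\one_I,\qquad I\in\cT.
\end{equation}

Let $\cJ$ consist of all $J\in\cD$, good or bad, such that $J\Subset I$ for some $I\in\cT$, and let $I(J)$ be the smallest such $I$. By \eqref{nested}, the cubes $I\in\cT$ with $J\Subset I$ are exactly those that contain $I(J)$. Thus
\[
\sB_{\mathrm{in}}=\sum_{J\in\cJ}\langle T\psi_{I(J)},\triangle^\omega_Jg\rangle_\omega,\qquad\text{where}\quad\psi_I=\sum_{I'\in\cT:\ I'\supset I}(f_{I'}-f_{I'^-})\one_{I'} .
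\]
The last sum telescopes. We have $\psi_I(y)=f_{I'}$, where $I'$ is the smallest cube of $\cT$ containing both $I$ and $y$, and $\psi_I(y)=0$ if there is no such cube.

\subsection{The corona and the paraproduct}

Put $\theta_F=\mathbb{E}^\sigma_F|f|$. We construct stopping cubes $\cF\subset\cT$, starting from the maximal cubes of $\cT$. The stopping children of $F\in\cF$ are the maximal cubes $I\in\cT$, $I\subsetneq F$, for which
\[
\mathbb{E}^\sigma_I|f|>4\theta_F\qquad\text{or}\qquad e(I,F)>4\cE^2|I|_\sigma .
\]
For $I\in\cT$ let $F(I)$ be the smallest stopping cube containing $I$. By construction,
\begin{equation}\label{control}
|f_I|\le4\theta_{F(I)},\qquad e(I,F(I))\le4\cE^2|I|_\sigma,\qquad I\in\cT.
\end{equation}
The children of each of the two kinds have total measure at most $\frac14|F|_\sigma$, by Chebyshev's inequality and by \eqref{E} respectively. So the set obtained from $F$ by removing its children has measure at least $\frac12|F|_\sigma$. These sets are disjoint. If $M$ denotes the dyadic maximal operator for $\sigma$, it follows that
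\begin{equation}\label{quasi}
\sum_{F\in\cF}\theta_F^2|F|_\sigma\le2\|Mf\|_\sigma^2\le8\|f\|_\sigma^2 .
\end{equation}

Now define $\varphi_I=\psi_I-f_I\one_{F(I)}$, and split $\sB_{\mathrm{in}}$ into
\[
\sB_{\mathrm{para}}=\sum_{J\in\cJ}f_{I(J)}\langle T\one_{F(I(J))},\triangle^\omega_Jg\rangle_\omega,
\qquad
\sB_{\mathrm{stop}}=\sum_{J\in\cJ}\langle T\varphi_{I(J)},\triangle^\omega_Jg\rangle_\omega .
\]
By \eqref{control}, Bessel's inequality, testing and \eqref{quasi},
\[
\sum_{J\in\cJ}f_{I(J)}^2\|\triangle^\omega_JT\one_{F(I(J))}\|_\omega^2\le16\sum_{F\in\cF}\theta_F^2\|\one_FT\one_F\|_\omega^2\lesssim\mathfrak{T}^2\|f\|_\sigma^2 .
\]
Hence $|\sB_{\mathrm{para}}|\lesssim\mathfrak{T}\|f\|_\sigma\|g\|_\omega$.

\section{The stopping form}\label{stop}

It remains to prove that
\begin{equation}\label{stopbound}
|\sB_{\mathrm{stop}}|\lesssim(\cE+\sqrt{\sA})\|f\|_\sigma\|g\|_\omega .
\end{equation}
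This form is not confined to one corona. It plays the part of both the stopping form and the far below form of \cite{SaShUr}.

\subsection{An increasing Poisson integral and its jumps}

The function $\varphi_I$ vanishes on $I$, and vanishes identically if $I$ is maximal in $\cT$. For all other $I\in\cT$, the definitions give
\begin{equation}\label{increment}
\varphi_I-\varphi_{I^-}=b_I\one_{F(I^-)\setminus I},\qquad
b_I=\begin{cases}f_{I^-}-f_I&\text{if }I\notin\cF,\\ f_{I^-}&\text{if }I\in\cF.\end{cases}
\end{equation}
For $I\in\cT$ and $J\in\cJ$ define
\[
\Phi_I=\max_{I'\in\cT:\ I'\supset I}|\varphi_{I'}|,\qquad U(J)=\int\Phi_{I(J)}\,p_J\,d\sigma .
\]
The function $\Phi_I$ vanishes on $I$ and increases as $I$ shrinks. By \eqref{hered}, the Energy Lemma applies with $\Psi_J=\Phi_{I(J)}$ for $J\in\cJ$ and $\Psi_J=0$ otherwise. Together with Cauchy--Schwarz, it reduces \eqref{stopbound} to
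\begin{equation}\label{goal}
\sum_{J\in\cJ}\mu_JU(J)^2\lesssim(\cE^2+\sA)\|f\|_\sigma^2 .
\end{equation}

For $J\in\cJ$ define the largest jump
\[
Z(J)=\max_{I}|b_I|\int_{F(I^-)\setminus I}p_J\,d\sigma,
\]
where $I$ runs over the nonmaximal cubes of $\cT$ with $J\Subset I$, and $Z(J)=0$ if there are none. Bounding the square of the maximum by the sum of the squares, we get
\begin{equation}\label{jump}
\begin{split}
\sum_{J\in\cJ}\mu_JZ(J)^2&\le\sum_Ib_I^2\,e(I,F(I^-))\\
&\le4\cE^2\sum_{I\in\cT\setminus\cF}|f_I-f_{I^-}|^2|I|_\sigma+16\cE^2\sum_{F\in\cF}\theta_F^2|F|_\sigma\lesssim\cE^2\|f\|_\sigma^2 .
\end{split}
\end{equation}
For $I\notin\cF$ we used $F(I^-)=F(I)$ and \eqref{control}. The cubes $I\in\cF$ with $F(I^-)=F$ are the stopping children of $F$, and for these we used $|b_I|\le4\theta_F$ and \eqref{E}. The last inequality follows from \eqref{diff} and \eqref{quasi}.

\subsection{The good-$\lambda$ inequality}

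Define the \emph{height} of $I\in\cT$ by
\[
H(I)=\int\Phi_{I^-}\,p_I\,d\sigma,
\]
with $H(I)=0$ for maximal $I$. For $\lambda>0$ consider the cubes of height about $\lambda$, and the corresponding parts of $f$ and of the stopping data:
\[
\cL_\lambda=\{I\in\cT:\lambda/C_0<H(I)\le6\lambda\},\qquad
f^\lambda=\sum_{Q\in\{\pi I:\,I\in\cL_\lambda\}}\triangle^\sigma_Qf,\qquad
h^\lambda=\max_{F\in\cF\cap\cL_\lambda}\theta_F\one_F .
\]
An empty maximum is zero. A given cube belongs to $\cL_\lambda$ for a set of $\lambda$ whose $d\lambda/\lambda$ measure is at most $\log(6C_0)$. By orthogonality and \eqref{quasi},
\begin{equation}\label{levels}
\int_0^\infty\big(\|f^\lambda\|_\sigma^2+\|h^\lambda\|_\sigma^2\big)\frac{d\lambda}\lambda\lesssim\sum_{I\in\cT}\|\triangle^\sigma_{\pi I}f\|_\sigma^2+\sum_{F\in\cF}\theta_F^2|F|_\sigma\lesssim\|f\|_\sigma^2 .
\end{equation}
The argument for \eqref{diff}, applied to $f^\lambda$, also shows that
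\begin{equation}\label{same}
f_I-f_{I^-}=\mathbb{E}^\sigma_If^\lambda-\mathbb{E}^\sigma_{I^-}f^\lambda,\qquad I\in\cL_\lambda .
\end{equation}

\begin{lemma}\label{goodlambda}
For every $\lambda>0$,
\[
\mu\{J\in\cJ:\ U(J)>6\lambda,\ Z(J)\le\lambda\}\lesssim\lambda^{-2}\big(\cE^2\|f^\lambda\|_\sigma^2+\sA\,\|h^\lambda\|_\sigma^2\big).
\]
\end{lemma}

\begin{proof}
Fix $J$ in the set on the left. List the cubes of $\cT$ that contain $I(J)$ as $I_1\supsetneq\dots\supsetneq I_N=I(J)$. Write $\varphi_i=\varphi_{I_i}$ and $u_i=\int\Phi_{I_i}p_J\,d\sigma$. Then $0=u_1\le\dots\le u_N=U(J)$, and
\begin{equation}\label{growth}
u_k-u_j\le\int\max_{j\le i\le k}|\varphi_i-\varphi_j|\,p_J\,d\sigma,\qquad j\le k.
\end{equation}
In particular $u_i-u_{i-1}\le Z(J)\le\lambda$ by \eqref{increment}. Since $\Phi_{I_{i-1}}$ vanishes on $I_{i-1}\supset2I_i$, \eqref{mono} gives
\begin{equation}\label{height}
H(I_i)\le u_{i-1}\le C_0H(I_i),\qquad2\le i\le N.
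\end{equation}
Let $a$ be the first index with $u_a>\lambda$, and $b$ the first with $u_b>6\lambda$. Then $u_a\le2\lambda$, so $u_b-u_a>4\lambda$. By \eqref{height},
\begin{equation}\label{inlevel}
I_i\in\cL_\lambda\qquad\text{for }a<i\le b.
\end{equation}

Let $G=F(I_a)$, and let $m$ be the last index in $[a,b]$ with $F(I_m)=G$. The steps from $m-1$ to $m$ and from $m$ to $m+1$, insofar as they lie in $[a,b]$, contribute at most $2\lambda$ to $u_b-u_a$. So at least one of the following two cases occurs.

\medskip
\textbf{Case 1} (growth within the corona of $G$): $m-1>a$ and $u_{m-1}-u_a>\lambda$. The cubes $I_{a+1},\dots,I_m$ are not stopping cubes. By \eqref{increment}, \eqref{inlevel} and \eqref{same}, for $a<i\le m-1$,
\[
\varphi_i-\varphi_a=\sum_{j=a+1}^i\big(\mathbb{E}^\sigma_{I_{j-1}}f^\lambda-\mathbb{E}^\sigma_{I_j}f^\lambda\big)\one_{G\setminus I_j}.
\]
At a fixed point $y\in G$, the indices $j$ with $y\notin I_j$ are consecutive, so the sum telescopes. Hence $|\varphi_i-\varphi_a|\le2(\inf_{I_m}Mf^\lambda)\one_{G\setminus I_{m-1}}$. Outside $I_{m-1}$ we have $p_J\le C_0p_{I_m}$, by \eqref{nested} and \eqref{mono}. Thus \eqref{growth} shows that the cube $I=I_m$ satisfies
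\begin{equation}\label{heavy}
\lambda<2C_0\Big(\inf_IMf^\lambda\Big)\int_{F(I)\setminus I}p_I\,d\sigma .
\end{equation}
This condition does not involve $J$. Let $\mathcal{I}$ consist of the maximal cubes of $\cT$ that satisfy it. By \eqref{nested}, every $J$ in Case 1 is deeply embedded in some $I\in\mathcal{I}$. For each such $I$, \eqref{mono} and \eqref{control} give
\[
\mu\{J':J'\Subset I\}\Big(\int_{F(I)\setminus I}p_I\,d\sigma\Big)^2\le e(I,F(I))\le4\cE^2|I|_\sigma .
\]
The cubes of $\mathcal{I}$ are disjoint. So by \eqref{heavy}, the total mass of the cubes $J$ in Case 1 is at most
\[
\frac{16C_0^2\cE^2}{\lambda^2}\sum_{I\in\mathcal{I}}\Big(\inf_IMf^\lambda\Big)^2|I|_\sigma\le\frac{16C_0^2\cE^2}{\lambda^2}\|Mf^\lambda\|_\sigma^2\lesssim\frac{\cE^2}{\lambda^2}\|f^\lambda\|_\sigma^2 .
\]

\medskip
\textbf{Case 2} (growth below the corona of $G$): $m+1<b$ and $u_b-u_{m+1}>\lambda$. By the choice of $m$, the cube $I_{m+1}$ is a stopping cube. For $m+1\le j\le b$, the cube $F(I_j)$ is therefore one of $I_{m+1},\dots,I_j$, and it belongs to $\cL_\lambda$ by \eqref{inlevel}. So \eqref{control} gives
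\begin{equation}\label{dominate}
|f_{I_j}|\one_{F(I_j)}\le4h^\lambda,\qquad m+1\le j\le b.
\end{equation}
Let $m+1\le i\le b$. By \eqref{increment}, $\varphi_i-\varphi_{m+1}$ vanishes outside $I_{m+1}$. For $y\in I_{m+1}$ we have
\[
\varphi_{m+1}(y)=0,\qquad\varphi_i(y)=f_{I_j}-f_{I_i}\one_{F(I_i)}(y),
\]
where $j\in[m+1,i]$ is the last index with $y\in I_j$. By \eqref{dominate}, $|\varphi_i-\varphi_{m+1}|\le8h^\lambda$ everywhere. Then \eqref{growth} gives $\int h^\lambda p_J\,d\sigma>\lambda/8$. By Lemma \ref{weak}, the total mass of the cubes $J$ in Case 2 is at most $C\sA\,\lambda^{-2}\|h^\lambda\|_\sigma^2$.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{goodlambda}, \eqref{jump} and \eqref{levels},
\begin{align*}
\sum_{J\in\cJ}\mu_JU(J)^2&=72\int_0^\infty\lambda\,\mu\{U>6\lambda\}\,d\lambda\\
&\lesssim\int_0^\infty\lambda\,\mu\{Z>\lambda\}\,d\lambda+\int_0^\infty\big(\cE^2\|f^\lambda\|_\sigma^2+\sA\,\|h^\lambda\|_\sigma^2\big)\frac{d\lambda}\lambda
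\lesssim(\cE^2+\sA)\|f\|_\sigma^2 .
\end{align*}
This is \eqref{goal}. It yields \eqref{stopbound}, hence Proposition \ref{goodbound} and \eqref{sharp}. Together with Section \ref{nec}, this proves Theorem \ref{main}. \qed

\end{document}
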